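\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newenvironment{pf}
     {\medskip\noindent{\bf Proof.}\hspace{1mm}}
     {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{On the number of induced matchings of size $n/4$\\ in a Ruzsa-Szemer\'edi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(r,t)$-Ruzsa-Szemer\'edi graph is an edge-disjoint union of $t$ induced matchings with $r$ edges each. Fox, Huang and Sudakov proved that if such a graph has $n$ vertices and $r=n/4$, then $t\le(6+o(1))\log_2 n$. We give a half-page counting proof of the stronger bound $t\le 4\log_2 n+2$. By a separate short argument, we also obtain the sharp bound $t\le 2\log_2 n+2$, recently proved by Jin, Xiao, Li and Xiao. For bipartite graphs the second argument gives $t\le 2\log_2 n$, which answers a question of these authors.
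\end{abstract}

\section{Introduction}\label{section_introduction}

A graph $G$ is an $(r,t)$-Ruzsa-Szemer\'edi graph, abbreviated $(r,t)$-RS graph, if $E(G)$ is the disjoint union of matchings $M_1,\dots,M_t$ of size $r$, and every edge of $G$ with both ends covered by $M_i$ belongs to $M_i$. The name comes from the theorem of Ruzsa and Szemer\'edi \cite{rs} that $r$ and $t$ cannot both be linear in the number $n$ of vertices. Such graphs have since been used in property testing, communication problems and streaming algorithms (see e.g. \cite{ams, fischer, gkk}).

When $r=cn$, the behavior of $t$ changes at $c=1/4$. For fixed $c<1/4$, the construction of Fischer et al. \cite{fischer} and its refinement in \cite{gkk} give $n^{\Omega(1/\log\log n)}$ matchings. For fixed $c>1/4$, Alon observed that $t$ is bounded, and Fox, Huang and Sudakov \cite{fhs} found its largest value. This paper concerns the threshold itself.

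\begin{problem}
How large can $t$ be in an $(n/4,t)$-RS graph on $n$ vertices?
\end{problem}

The hypercube is a bipartite example with $t=2\log_2 n$, and when $n$ is a power of $4$ one can add two more matchings to it (see \cite{rask} and \cite[Proposition 3.1 and Corollary 3.2]{fhs}). In the other direction, Fox, Huang and Sudakov \cite[Theorem 1.3]{fhs} proved that $t\le(6+o(1))\log_2 n$. They pass to the bipartite double cover, extract two subgraphs of large minimum degree from the edges of large degree sum, and bound the growth of the distance layers in each by an induction involving binomial sums.

Very recently Jin, Xiao, Li and Xiao \cite{jxlx} proved the sharp bound $t\le2\log_2n+2$ suggested in \cite{fhs}. Their inequality has an additional term for the variance of the degrees, and they also determine the extremal graphs. They encode the vertices of the double cover by binary strings, reveal the coordinates in a random order, and compare the entropy of the strings with charges placed on the edges. This takes two charging rules and a delicate numerical estimate of a covariance term.

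Our first result implies the theorem of Fox, Huang and Sudakov, with a better constant. Its proof needs only the Cauchy-Schwarz inequality and a three-line induction.

\begin{theorem}\label{main_theorem}
Every $(n/4,t)$-RS graph on $n$ vertices satisfies $t\le 4\log_2 n+2$.
\end{theorem}

With a different idea, based on a random walk, we also get a short proof of the sharp bound. It yields in addition the sharp bound for bipartite graphs, which was given in \cite{fhs} for regular graphs and posed as a question in \cite{jxlx}.

\begin{theorem}\label{sharp_theorem}
Let $G$ be an $(n/4,t)$-RS graph on $n$ vertices. Then $t\le2\log_2n+2$, and if $G$ is bipartite, then $t\le 2\log_2 n$.
\end{theorem}

We prove Theorem \ref{main_theorem} in Section \ref{section_four} and Theorem \ref{sharp_theorem} in Section \ref{section_two}. Neither proof depends on the other. Section \ref{section_concluding} closes with a few comments and questions. Throughout, $n$ is a positive multiple of $4$, $V_i$ is the set of vertices covered by $M_i$, and $d_v$ is the degree of $v$ in $G$. Thus $v$ lies in exactly $d_v$ of the sets $V_i$.

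\section{The number of matchings is at most $4\log_2 n+2$}\label{section_four}

A \emph{matching cut} of a graph is a partition of its vertices into two parts such that the edges between the parts form a nonempty matching. The plan is to delete about half of the edges of $G$, so that what remains can be taken apart completely by matching cuts. Such graphs are sparse by the following lemma, which goes back to Graham \cite{graham}. The induction is the familiar one for subgraphs of the hypercube (see e.g. \cite{cfgs}).

\begin{lemma}\label{lemma_cut}
Let $F$ be a graph on $n$ vertices in which every subgraph with at least one edge has a matching cut. Then $e(F)\le\frac12 n\log_2 n$.
\end{lemma}

\begin{pf}
We use induction on $n$, and may assume that $F$ has an edge. Take a matching cut of $F$ with parts of sizes $1\le a\le b$. At most $a$ edges cross it, so $2e(F)\le a\log_2a+b\log_2b+2a$. This is at most $n\log_2n$, because
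$$a\log_2\frac na+b\log_2\frac nb\ \ge\ a\log_2\frac{(a+b)^2}{ab}\ \ge\ 2a.$$
\end{pf}

\noindent\textbf{Proof of Theorem \ref{main_theorem}:}
Let $m=nt/4$ be the number of edges of the graph $G$. Call a pair $(e,j)$ a \emph{miss} if the edge $e$ has no end in $V_j$. Since the matchings are induced, exactly one of the sets $V_j$ contains both ends of a given edge $uv$, so this edge is in $t+1-d_u-d_v$ misses. By the Cauchy-Schwarz inequality, the total number of misses is
\begin{equation}\label{eq_misses}
(t+1)m-\sum_v d_v^2\ \le\ (t+1)m-\frac{(2m)^2}{n}\ =\ m.
\end{equation}

A miss $(e,j)$ with $e\in M_i$ has either $j<i$ or $j>i$. After reversing the order of the matchings if necessary, at most $m/2$ misses have $j<i$. Delete the edges occurring in these misses, and delete $M_1$. The remaining graph $F$ has at least $m/2-n/4=n(t-2)/8$ edges, and each edge of $F$ in $M_i$ has exactly one end in each of $V_1,\dots,V_{i-1}$.

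Consider a subgraph $F'$ of $F$ with at least one edge, and let $M_i$ be the first matching that contains an edge of $F'$. Every edge of $F'$ has exactly one end in $V_1$. It has two ends in $V_i$ if it belongs to $M_i$, and exactly one otherwise. By parity, the edges of $F'$ with exactly one end in the symmetric difference $V_1\triangle V_i$ are precisely those in $M_i$. So $F'$ has a matching cut. Lemma \ref{lemma_cut} now gives $n(t-2)/8\le\frac12n\log_2n$, that is, $t\le4\log_2n+2$. \qed

\medskip
\noindent\textbf{Remark.} The count \eqref{eq_misses} is also the first step in \cite{fhs}. The edges that miss no earlier $V_j$ correspond to the successful separations which Jin, Xiao, Li and Xiao \cite{jxlx} count in the double cover for a random order. What shortens the proof is that any fixed order or its reverse keeps enough of these edges, and that the cuts $V_1\triangle V_i$ bring them under Lemma \ref{lemma_cut} in $G$ itself. This removes the need for the double cover, randomness, entropy and charges.

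\section{The number of matchings is at most $2\log_2 n+2$}\label{section_two}

As in \cite{fhs}, we first reduce to bipartite graphs. The double cover $G\times K_2$ has vertex set $V(G)\times\{0,1\}$, with $(u,0)$ adjacent to $(v,1)$ whenever $uv\in E(G)$. The sets $V_i\times\{0,1\}$ induce matchings of size $n/2$ which partition its edges. Hence the bipartite case of Theorem \ref{sharp_theorem}, applied to $G\times K_2$, gives $t\le2\log_2(2n)$ for every $G$.

From now on $G$ is bipartite. We may also assume that $t\ge6$. Indeed, if $n=4$ then $t=e(G)\le4$, and if $n\ge8$ then $2\log_2n\ge6$.

The idea is to run a random walk on $G$. Its entropy never exceeds $\ln n$, but it grows quickly as long as walks started at adjacent vertices can be told apart. This is a known principle in the study of harmonic functions (see e.g. \cite{bdky}). The induced matchings supply test functions which tell the walks apart.

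Let $L$ be the Laplacian of $G$, the symmetric positive semidefinite matrix with
$$\langle g,Lf\rangle=\sum_{uv\in E(G)}(g(u)-g(v))(f(u)-f(v)),$$
where $\langle\cdot,\cdot\rangle$ is the standard inner product on $\mathbb R^{V(G)}$. We identify a scalar with the corresponding multiple of the identity matrix. Let $\sigma$ be $1$ on one side of $G$ and $-1$ on the other. Let $f_i$ be equal to $\sigma$ on $V_i$ and to $0$ elsewhere, and put $g_i=2f_i-\sigma$. Thus $g_i$ equals $\sigma$ on $V_i$ and $-\sigma$ elsewhere. Up to notation, the $g_i$ are the coordinates of the strings in \cite{jxlx}. We have
\begin{equation}\label{eq_identities}
\langle g_i,\sigma\rangle=0,\qquad \langle g_i,f_i\rangle=\frac n2,\qquad \langle g_i,Lf_i\rangle=n,\qquad \sum_{i=1}^t g_i=(L-t)\sigma.
\end{equation}
The first two identities follow from $|V_i|=n/2$. For the third, $f_i$ is constant on an edge with no end in $V_i$, and $g_i$ is constant on an edge with exactly one end in $V_i$. The other edges are the $n/4$ edges of $M_i$, and each contributes $4$. In the fourth identity, both sides take the value $(2d_v-t)\sigma(v)$ at $v$.

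In the hypercube, each $g_i$ is an eigenvector of $L$ with eigenvalue $2$, and the next lemma holds with equality.

\begin{lemma}\label{lemma_resolvent}
If $t\ge 6$ and $c\ge2$, then
$$\sum_{i=1}^t\langle g_i,(L+c)^{-1}f_i\rangle\ \ge\ \frac{nt}{2(c+2)}.$$
\end{lemma}

\begin{pf}
For $\lambda\ge0$ put $\psi(\lambda)=(\lambda-2)^2/(\lambda+c)$, so that
$$\frac{(c+2)^2}{\lambda+c}=(c+2)-(\lambda-2)+\psi(\lambda).$$
By \eqref{eq_identities} we have $\langle g_i,f_i\rangle=n/2$ and $\langle g_i,(L-2)f_i\rangle=0$. It is therefore enough to show that $\sum_i\langle g_i,\psi(L)f_i\rangle\ge0$. From $2f_i=g_i+\sigma$ and the first and last identities in \eqref{eq_identities},
$$2\sum_i\langle g_i,\psi(L)f_i\rangle=\sum_i\langle g_i,\psi(L)g_i\rangle+\big\langle\sigma,\,(L-t)(\psi(L)-\psi(t))\,\sigma\big\rangle.$$
The first term on the right is nonnegative because $\psi\ge0$. The function $\psi$ decreases on $[0,2]$ and increases on $[2,\infty)$, and
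$$\psi(0)=\frac4c\le\frac{16}{c+6}=\psi(6)\le\psi(t).$$
Hence $(\lambda-t)(\psi(\lambda)-\psi(t))\ge0$ for all $\lambda\ge0$, and the second term is nonnegative as well.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{sharp_theorem}:}
For $s>0$ let $P_s=e^{-sL}$, the transition matrix of the continuous-time random walk that crosses each edge at rate $1$. It is symmetric and stochastic, and $P_s(w,u)>0$ exactly when $w$ and $u$ lie in the same component. The average entropy of its rows,
$$H(s)=-\frac1n\sum_{w,u}P_s(w,u)\ln P_s(w,u),$$
lies between $0$ and $\ln n$.

In \eqref{eq_derivative} and \eqref{eq_x} below, the sums run over all edges $uv$ and all vertices $w$ in the component of $uv$, and we write $a=P_s(w,u)$ and $b=P_s(w,v)$. A row $p$ of $P_s$, restricted to its component, has sum $1$ and satisfies $p'=-Lp$, so its entropy has derivative $\langle\ln p,Lp\rangle$. This standard formula and the series $z\ln\frac{1+z}{1-z}=2\sum_{k=2,4,\dots}z^k/(k-1)$ give
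\begin{equation}\label{eq_derivative}
H'(s)=\frac1n\sum_{uv,\,w}(a-b)\ln\frac ab=\frac2n\sum_{k=2,4,\dots}\frac1{k-1}\sum_{uv,\,w}(a+b)\left(\frac{|a-b|}{a+b}\right)^k.
\end{equation}
Put
\begin{equation}\label{eq_x}
x(s)=\frac{2}{nt}\sum_{uv,\,w}|a-b|.
\end{equation}
The weights $a+b$ add up to $2e(G)=nt/2$, so the convexity of $z^k$ yields
\begin{equation}\label{eq_growth}
H'(s)\ \ge\ t\sum_{k=2,4,\dots}\frac{x(s)^k}{k-1}.
\end{equation}

It remains to bound $x(s)$ from below. By the definition of $f_i$, the value $(P_sf_i)(w)$ is a sum of terms $\pm(a-b)$, one for each edge $uv\in M_i$. Since $|g_i(w)|=1$, it follows that
$$x(s)\ \ge\ \frac2{nt}\sum_{i=1}^t\langle g_i,P_sf_i\rangle.$$
As $\int_0^\infty e^{-cs}P_s\,ds=(L+c)^{-1}$, Lemma \ref{lemma_resolvent} shows that
$$\int_0^\infty e^{-cs}x(s)\,ds\ \ge\ \frac1{c+2}\qquad\text{for all }c\ge2.$$
For $k\ge2$, integrate the tangent line inequality $x^k\ge ky^{k-1}x-(k-1)y^k$ with $x=x(s)$ and $y=e^{-2s}$. Taking $c=2k-2$ above, we get
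$$\int_0^\infty x(s)^k\,ds\ \ge\ \frac{k}{2k}-\frac{k-1}{2k}=\frac1{2k}.$$
All terms in \eqref{eq_growth} are nonnegative, so we may integrate them one at a time. Therefore
$$\ln n\ \ge\ \int_0^\infty H'(s)\,ds\ \ge\ \frac t2\left(\frac1{1\cdot2}+\frac1{3\cdot4}+\frac1{5\cdot6}+\cdots\right)=\frac t2\ln2,$$
and $t\le2\log_2n$. \qed

\section{Concluding Remarks}\label{section_concluding}

We have bounded the number of induced matchings of size $n/4$ in two ways, one by counting and one by a random walk. We end with two directions that these proofs leave open.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item The proof of Theorem \ref{main_theorem} tolerates slightly smaller matchings. Suppose that $r=(1/4-\varepsilon)n$ with $0\le\varepsilon\le1/(8t)$, and let $m=rt$. The bound in \eqref{eq_misses} becomes $(1+4\varepsilon t)m\le3m/2$, and the same steps give $r(t/4-1)\le\frac12n\log_2n$. Since we are free to discard whole matchings, it follows that $t=O(\log n)$ whenever $\varepsilon\le\delta/\log_2 n$, for a small absolute constant $\delta>0$. For fixed $\varepsilon>0$ no logarithmic bound holds \cite{fischer, gkk}. How does the largest $t$ grow between these two ranges?

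\item By the examples mentioned in the introduction, the first bound of Theorem \ref{sharp_theorem} is attained when $n$ is a power of $4$, and the second when $n$ is a power of $2$. We have not reproved the variance term of \cite{jxlx} or the description of the extremal graphs given there. It would be interesting to derive both from the slack in Lemma \ref{lemma_resolvent}, and to describe the graphs for which $t$ is close to $2\log_2 n$.
\end{list}

\begin{thebibliography}{99}

\bibitem{ams}
N. Alon, A. Moitra and B. Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \emph{J. Eur. Math. Soc.} \textbf{15} (2013), 1575--1596.

\bibitem{bdky}
I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Disorder, entropy and harmonic functions, \emph{Ann. Probab.} \textbf{43} (2015), 2332--2373.

\bibitem{cfgs}
F. R. K. Chung, Z. F\"uredi, R. L. Graham and P. Seymour, On induced subgraphs of the cube, \emph{J. Combin. Theory Ser. A} \textbf{49} (1988), 180--187.

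\bibitem{fischer}
E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, Monotonicity testing over general poset domains, \emph{Proc. 34th ACM Symposium on Theory of Computing} (2002), 474--483.

\bibitem{fhs}
J. Fox, H. Huang and B. Sudakov, On graphs decomposable into induced matchings of linear sizes, \emph{Bull. Lond. Math. Soc.} \textbf{49} (2017), 45--57; arXiv:1512.07852.

\bibitem{gkk}
A. Goel, M. Kapralov and S. Khanna, On the communication and streaming complexity of maximum bipartite matching, \emph{Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms} (2012), 468--485.

\bibitem{graham}
R. L. Graham, On primitive graphs and optimal vertex assignments, \emph{Ann. New York Acad. Sci.} \textbf{175} (1970), 170--186.

\bibitem{jxlx}
J. Jin, Z. Xiao, X. Li and Z. Xiao, Ruzsa-Szemer\'edi graphs at the quarter threshold, preprint (2026), arXiv:2612.34390.

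\bibitem{rask}
S. Raskhodnikova, \emph{Property testing: theory and applications}, Ph.D. thesis, Massachusetts Institute of Technology, 2003.

\bibitem{rs}
I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol. II, Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 939--945.

\end{thebibliography}

\end{document}
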